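\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=4cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\matP}{\mathbb P}
\newcommand{\girth}{\operatorname{girth}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[A sharp criterion for random monsters]{A sharp criterion for Gromov's random monsters to act on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group defined by an i.i.d.\ labeling of a graph almost surely has no non-elementary action on a hyperbolic space, provided that the number of edge-disjoint cycles of length at most $L$ is not polynomially bounded in $L$. For every other graph, once finitely many edges are deleted, the group acts non-elementarily on a tree with probability close to $1$. We also show that Gromov's random monsters have no actions with loxodromic elements.
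\end{abstract}

\maketitle

\section*{Introduction}

Label the edges of a graph by independent random words in a free group, and declare the label of every closed path to be trivial. This model is due to Gromov \cite{Gromov}. When the graph is a disjoint union of well-chosen expanders $\Omega_n$, it produces the \emph{random monsters}, which are infinite groups with no coarse embedding into Hilbert space \cite{Gromov,AD} and with strong fixed point properties \cite{NS}.

An isometric action on a geodesic Gromov hyperbolic space is called \emph{non-elementary} here if two loxodromic elements have no common fixed point at infinity. Gruber, Sisto and Tessera \cite{GST} proved that such actions almost surely do not exist under the following assumptions: the $\Omega_n$ are finite with sizes tending to infinity, their vertex degrees lie between $3$ and a constant, and their diameters are at most a constant times their girths. Later work on random monsters concerns their divergence \cite{GS} and their homomorphisms to other groups \cite{Das}. In the density model, Dahmani, Guirardel and Przytycki \cite{DGP} ruled out non-trivial actions on trees, and Kharlampovich and Vdovina \cite{KV} bounded the displacement of the generators in actions on hyperbolic spaces.

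In this note we find the exact hypothesis for the theorem of \cite{GST}. It does not involve degrees, diameters or connectivity, only the number of edge-disjoint short cycles. The threshold is polynomial growth of this number, whereas the graphs of \cite{GST} have exponential growth along a sequence of lengths. Below the threshold we construct actions on trees.

We also strengthen the conclusion. The theorem of \cite{GST} leaves open actions that have loxodromic elements but fix a point or a pair of points at infinity, such as those coming from unbounded quasimorphisms. Following Balasubramanya, Fournier-Facio and Genevois \cite{BFG}, a group is \emph{hereditary} (NL) if no action of a finite index subgroup on a geodesic hyperbolic space has a loxodromic element. We prove that random monsters have this property. The remaining actions are elliptic or horocyclic, and every countably infinite group has actions of both kinds.

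\subsection*{Statement of the theorems}
Fix $k\geq 2$ and $j\geq 1$. Let $S$ consist of the free generators of $F_k$ and their inverses, and let $S^j$ be the set of all words of length $j$ in $S$. Let $\Omega$ be a countable graph; loops and multiple edges are allowed. The random labeling $\alpha$ gives the edges independent uniform labels in $S^j$, with $\alpha(e^{-1})=\alpha(e)^{-1}$. The group $G_\alpha$ is $F_k$ modulo the labels of all closed paths. A \emph{cycle} is an embedded circle, and
$$\nu(L)=\nu_\Omega(L)\in\{0,1,\dots,\infty\}$$
is the supremum of the sizes of families of pairwise edge-disjoint cycles of length at most $L$. We call $\nu$ \emph{polynomially bounded} if, for some $K$, we have $\nu(L)\leq L^K$ for all $L\geq2$.

\begin{thm}\label{thm:main}
Let $\Omega$ be a countable graph.
\begin{enumerate}[(a)]
\item If $\nu$ is not polynomially bounded, then almost surely no finite index subgroup of $G_\alpha$ acts non-elementarily on a geodesic hyperbolic space.
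\item For all $K\geq1$ and $\epsilon>0$ there is $g=g(k,K,\epsilon)$ with the following property. If $\girth(\Omega)\geq g$ and $\nu(L)\leq L^K$ for all $L\geq 1$, then with probability at least $1-\epsilon$ the group $G_\alpha$ acts non-elementarily on a simplicial tree.
\end{enumerate}
\end{thm}

Deleting finitely many edges changes $\nu$ by a bounded amount. If $\nu$ takes finite values, it also makes the girth as large as we wish. Hence the conclusion of \cite{GST} holds for all graphs obtained from $\Omega$ by deleting finitely many edges \emph{if and only if} $\nu$ is not polynomially bounded. Some girth assumption is needed in (b), since for $k=2$ and $j=1$ a single loop makes $G_\alpha$ cyclic.

\begin{thm}\label{thm:NL}
If $\limsup_{L\to\infty}L^{-1/3}\log\nu(L)=\infty$, then $G_\alpha$ is almost surely hereditary {\rm(NL)}. In particular, it has no unbounded quasimorphisms.
\end{thm}

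We do not prove that the exponent $1/3$ is optimal. It is more than enough for the graphs of \cite{GST}.

\begin{cor}\label{cor:degree}
Let $\Omega$ be a disjoint union of finite graphs $\Omega_n$ with unbounded numbers of edges. If all vertex degrees are at least $3$, or more generally if the average degree of every $\Omega_n$ is at least $2+\eta$ for a fixed $\eta>0$, then $G_\alpha$ is almost surely hereditary {\rm(NL)}.
\end{cor}

\begin{remark}
Take cubic graphs with $e_1<e_2<\cdots$ edges, and subdivide each edge of the $n$-th graph into $j_n$ edges. If $j_n=e_n^{o(1)}$, then Theorem~\ref{thm:main}(a) applies, by Lemma~\ref{lem:packing} below. If $j_n\geq e_n^c$ for some $c>0$, then $\nu(L)\leq L^{2/c}$, and (b) applies once finitely many of the graphs are discarded.
\end{remark}

\subsection*{Outline of proof}
As in \cite{GST}, we rule out actions by combining linear progress of random walks with the local-to-global principle in hyperbolic spaces. Instead of walking on the graph, we use only the independent relators given by disjoint cycles. If there are superpolynomially many of length $\ell$, their subwords of length $M\log\ell$ are equidistributed for every $M$. For any non-elementary action, a large deviation bound then gives a relator that makes progress everywhere along its length, which is absurd. For quasimorphisms we use a central limit theorem instead.

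For the converse we start from a splitting as an amalgam of free groups, and impose the relators one at a time while keeping such a splitting. Each relator describes a polygon, which we fold onto a tripod using the graphs of Stallings \cite{Stallings}. At the three tips of the tripod we need subwords that have played no role so far. Polynomial growth allows us to find them.

\section{Notation and background}\label{sec:notation}

Subdividing every edge into $j$ edges replaces $\nu(L)$ by $\nu(L/j)$ and preserves the hypotheses of both theorems. So from now on $j=1$.

The \emph{rank} of a finite graph is its first Betti number. Its \emph{core} is obtained by repeatedly deleting vertices of degree at most $1$. A \emph{branch} of the core is a maximal path whose interior vertices have degree $2$ in the core; a component that is a circle counts as one branch, with an arbitrary endpoint. A core of rank $R$ has at most $3R$ branches. The following is the classical packing argument of Erd\H os and P\'osa \cite{EP}.

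\begin{lem}\label{lem:packing}
Let $\Lambda$ be a graph with at most $e$ edges and rank $R\geq1$, and put $p=R/(2\log_2(4R))$. Then $\nu_\Lambda(2e/p)\geq p/2$.
\end{lem}

\begin{proof}
A component of the core is either a circle or a subdivision of a graph with minimal degree at least $3$ and fewer than $2R$ vertices. In the latter graph, a ball of radius $\lceil\log_2(2R)\rceil$ cannot be a tree with all non-backtracking paths from its center ending at distinct vertices. So there is a cycle consisting of at most $2\log_2(4R)$ branches. Removing its edges lowers the rank by at most that number. By repeating this we find at least $p$ edge-disjoint cycles. At least half of them have length at most $2e/p$.
\end{proof}

Let $\Gamma$ be a group generated by a finite symmetric alphabet $\Sigma$, and let $w_m$ be a uniform random word in $\Sigma^m$. We use the following facts.

Suppose that $\Gamma$ acts non-elementarily on a $\delta$-hyperbolic space with basepoint $o$, and write $\|g\|=d(o,go)$. Then there are $\rho,\kappa>0$ such that, for all large $m$,
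\begin{equation}\label{eq:LD}
\matP\bigl(0.9\rho m\leq\|w_m\|\leq1.1\rho m\bigr)\geq1-e^{-\kappa m}.
\end{equation}
Here $\rho$ is the drift. Its positivity and the bound on the lower tail are \cite[Theorems 1.1 and 1.2]{Gouezel}, which extend results of \cite{MT,BMSS}. For the upper tail, choose $m_0$ with $\mathbb E\|w_{m_0}\|\leq1.05\rho m_0$, cut $w_m$ into words of length $m_0$, and apply Hoeffding's inequality.

If points $x_0,\dots,x_t$ of a $\delta$-hyperbolic space satisfy $(x_{i-1}|x_{i+1})_{x_i}\leq C$ and $d(x_i,x_{i+1})\geq D\geq2C+2\delta+1$ for all relevant $i$, then
\begin{equation}\label{eq:chain}
d(x_0,x_t)\geq t(D-2C-2\delta),
\end{equation}
see \cite[Lemma 3.7]{Gouezel}.

If $\phi$ is an unbounded quasimorphism on $\Gamma$, then $\phi(w_m)/\sqrt m$ converges in law to a centered Gaussian with \emph{positive} variance. This is a theorem of Bj\"orklund and Hartnick \cite[Theorem 1.1]{BH}.

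If an action has a loxodromic element but is not non-elementary, then a subgroup of index at most $2$ fixes a point at infinity. The Busemann quasimorphism of that subgroup is homogeneous and non-zero. See \cite[Section 2]{BFG}.

Finally we recall some facts from \cite{Stallings}. Fix a basis of a free group. A \emph{folded graph} is a finite connected graph with a base vertex $o$ and oriented edges labeled by basis elements, such that no two edges with the same label have the same initial vertex or the same terminal vertex. Reading labels embeds its fundamental group in the free group. A reduced word lies in this subgroup if and only if it labels a closed path at $o$. To \emph{draw} an element $s$ is to follow its reduced word from $o$ as far as possible, and to attach a new path for the remaining letters. The endpoint is denoted $o\cdot s$. Drawing keeps the graph folded and does not change the subgroup.

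\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:a}

If $\Omega$ has a cycle of odd length, let $\Gamma=F_k$ and $\Sigma=S$. Otherwise let $\Gamma$ be the subgroup of words of even length, and let $\Sigma=S^2$. Write $G^+$ for the image of $\Gamma$ in $G_\alpha$. The labels of edge-disjoint cycles are independent uniform words in $\Sigma$, and they are trivial in $G^+$.

We claim that almost surely every finite index subgroup of $G_\alpha$ contains $G^+$. Fix a homomorphism from $F_k$ to a finite group that is not constant on $S$. By conditioning on all but one of the edges of a cycle, we see that its label lies in the kernel with probability at most $1-1/(2k)$. There are infinitely many edge-disjoint cycles, so almost surely this homomorphism does not factor through $G_\alpha$. There are only countably many such homomorphisms. A homomorphism that is constant on $S$ kills all words of even length, and it kills $S$ as well if it kills a word of odd length. This proves the claim. Hence it suffices to consider actions of $G^+$.

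Let $N(\ell)$ be the supremum of the sizes of families of edge-disjoint cycles whose labels have length exactly $\ell$ in $\Sigma$. If some $N(\ell)$ is infinite, then almost surely all of $\Sigma^\ell$ is trivial in $G^+$. In that case all letters of $\Sigma$ are equal in $G^+$, so $G_\alpha$ is finite and we are done. Otherwise, since $\nu(L)\leq\sum_{\ell\leq L}N(\ell)$, there is a sequence of lengths $\ell\to\infty$ along which $\log N(\ell)/\log\ell\to\infty$. For each such $\ell$, fix $N=N(\ell)$ edge-disjoint cycles as above, and call their labels the \emph{relators}.

Fix an integer $M\geq1$ and put $m=\lceil M\log\ell\rceil$. Consider the following event.
\begin{itemize}
\item[$(*)$] For every position $i$ and every $w\in\Sigma^{2m}$, at most $2N|\Sigma|^{-2m}$ relators contain $w$ starting at position $i$.
\end{itemize}
By Chebyshev's inequality, $(*)$ fails with probability at most $\ell|\Sigma|^{4m}/N$, which tends to $0$. So almost surely, for every $M$, the event $(*)$ holds for infinitely many $\ell$. Fix such a labeling.

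Suppose that $G^+$ acts non-elementarily on a $\delta$-hyperbolic space. Take $\rho,\kappa$ as in \eqref{eq:LD}, take $M>1/\kappa$, and let $\ell$ be large and satisfy $(*)$. Call a word $ww'$, with $w,w'\in\Sigma^m$, \emph{good} if
$$\|w\|\leq1.1\rho m,\qquad\|w'\|\leq1.1\rho m,\qquad\|ww'\|\geq1.8\rho m.$$
For a good word we have $\|w\|,\|w'\|\geq0.7\rho m$ and $(o|ww'o)_{wo}\leq0.2\rho m$. By \eqref{eq:LD}, the proportion of words in $\Sigma^{2m}$ that are not good is at most $3e^{-\kappa m}$. By $(*)$, at most $6\ell e^{-\kappa m}N<N$ relators contain such a word. So there is a relator $r$ all of whose subwords of length $2m$ are good.

Apply \eqref{eq:chain} to the images of $o$ under the prefixes of $r$ whose lengths are multiples of $m$. This gives
$$\|r\|\geq\lfloor\ell/m\rfloor(0.3\rho m-2\delta)-m\max_{s\in\Sigma}\|s\|.$$
For large $\ell$ the right-hand side is positive, contradicting $r=1$ in $G^+$.\qed

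\section{Proofs of Theorem~\ref{thm:NL} and Corollary~\ref{cor:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:NL}]
Keep the notation of Section~\ref{sec:a}. Almost surely $G^+$ has no non-elementary action and no proper finite index subgroup. By Section~\ref{sec:notation}, it remains to show that every homogeneous quasimorphism on $G^+$ vanishes. As before we may assume that all $N(\ell)$ are finite. We now let $\ell\to\infty$ along a sequence with $\ell^{-1/3}\log N\to\infty$.

Fix an integer $M\geq1$ and put
$$m=\lceil\ell^{1/3}\rceil,\qquad u=\lceil m/M\rceil,\qquad t=\lfloor\ell/(um)\rfloor,$$
so that $t/m\to M$. Given $f\colon\Sigma^m\to\{-2m,\dots,2m\}$, let $U_f\subseteq\Sigma^{um}$ be the set of concatenations of $u$ words of length $m$ whose values under $f$ add up to at least $10u$. Consider the following event.
\begin{itemize}
\item[$(**)$] For every $f$ with $|U_f|\geq|\Sigma|^{um}/3$, some relator begins with a concatenation of $t$ words from $U_f$.
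\end{itemize}
It fails with probability at most
$$(4m+1)^{|\Sigma|^m}\exp(-3^{-t}N),$$
which tends to $0$ because $(\log N)/m\to\infty$. So almost surely, for every $M$, the event $(**)$ holds for infinitely many $\ell$.

Fix such a labeling, and let $\phi$ be a non-zero homogeneous quasimorphism on $G^+$. Rescale it so that its defect and its absolute values on $\Sigma$ are at most $1$. Then $|\phi(w)|\leq2|w|$ for every word $w$, so we may take $f=\lfloor\phi\rfloor$ on $\Sigma^m$. Every $w\in\Sigma^{um}$ with $\phi(w)\geq12u$ lies in $U_f$. By the central limit theorem, $\matP(\phi(w_{um})\geq12u)$ tends to $\matP(Z\geq12/\sqrt M)$, where $Z$ is a non-degenerate centered Gaussian that does not depend on $M$. Choose $M$ so that this limit exceeds $1/3$.

For arbitrarily large $\ell$, the event $(**)$ now gives a relator $r$ that consists of $ut$ words of length $m$, on which $\phi$ has sum at least $10ut$, followed by fewer than $um$ letters. Therefore
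$$\phi(r)\geq10ut-ut-2um=u(9t-2m)>0,$$
contradicting $r=1$ in $G^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
If $\Omega_n$ has $e$ edges, then its rank is at least $\eta e/(2+\eta)$. By Lemma~\ref{lem:packing}, there is a constant $C$ such that $\nu(C\log e)\geq e/(C\log e)$ for arbitrarily large $e$. So $\limsup L^{-1}\log\nu(L)>0$, and Theorem~\ref{thm:NL} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b)}

Put $\gamma=1/(2K+4)$. With $p$ as in Lemma~\ref{lem:packing}, a subgraph of $\Omega$ with at most $e$ edges and rank $R\geq 1$ satisfies $p/2\leq(2e/p)^K$. Hence $R\leq4e^{K/(K+1)}\log_2(4e)$, and so
\begin{equation}\label{eq:rank}
R\leq e^{1-2\gamma}\qquad\text{if $e$ is large in terms of $K$.}
\end{equation}

We will choose an even integer $n$ depending on $k$ and $K$. After that we choose $\lambda_0$, large in terms of $k,K,n,\epsilon$; several inequalities below use this without further comment. Define $\lambda_l$ and $E_l$ by
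$$\lambda_{l-1}=\lambda_l^{1-\gamma},\qquad E_l=\lambda_l^{2/\gamma},$$
and take $g>E_0$. Until the last step we work with a finite subgraph $\Lambda\subseteq\Omega$.

\subsection*{Choosing the relators}
We first pass to a quotient in which each relator consists mostly of letters that have not been used before.

\begin{lem}\label{lem:relators}
There are words $r_i=p_iq_i$, for $1\leq i\leq N$, in the oriented edges of $\Lambda$, each having a \emph{level} $l\geq0$ that is non-decreasing in $i$, such that:
\begin{enumerate}[(i)]
\item in the free group on the edges of $\Lambda$, the normal closure of the $r_i$ contains all closed paths;
\item each edge of $p_i$ occurs just once in $r_1,\dots,r_i$, counting both orientations;
\item at most $E_l$ of the words have level at most $l$, and those of level $l$ satisfy $\lambda_l\leq|p_i|\leq3\lambda_l$ and $|q_i|\leq\lambda_l^{1-\gamma/2}$.
\end{enumerate}
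\end{lem}

\begin{proof}
We prove by induction on $l$ that, if $\Lambda$ has at most $E_l$ edges, then levels up to $l$ suffice. We also assign to each vertex $x$ a word $\omega(x)$ of length at most $\lambda_l\log^2\lambda_l$, such that $\omega(x)\,e\,\omega(y)^{-1}$ lies in the normal closure for every edge $e$ from $x$ to $y$. This implies (i). All new words in the construction have level $l$.

We start with the core of $\Lambda$, which is empty if $l=0$ by the girth assumption. Let $l\geq1$, and let $\Lambda'$ be obtained from the core by removing the interiors of all branches of length at least $\lambda_l$. By \eqref{eq:rank}, the number of edges of $\Lambda'$ is at most $3\lambda_lE_l^{1-2\gamma}\leq E_{l-1}$. Apply the inductive hypothesis to $\Lambda'$.

Cut each removed branch, running from $x$ to $y$ say, into consecutive paths $p^1,\dots,p^s$ with lengths between $\lambda_l$ and $3\lambda_l$. Add the words
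$$p^1,\ \dots,\ p^{s-1},\qquad p^s\cdot\omega(y)^{-1}\omega(x)$$
to the list. The $q$-parts are empty, except for the last one, whose length is at most $2\lambda_{l-1}\log^2\lambda_{l-1}\leq\lambda_l^{1-\gamma/2}$. For an interior vertex of the branch, let $\omega$ be $\omega(x)$ followed by the segment from the latest cut point to that vertex. Here $x$ counts as a cut point, and the segment is empty at cut points.

The rest of $\Lambda$ consists of trees rooted on the core and of tree components. In each tree component choose a root, and let $\omega$ be empty there. We use the heavy path decomposition \cite{ST}. It partitions the edges of a rooted tree into descending paths, by always continuing towards a child with the most descendants and starting a new path at every other edge. Passing to one of the other children at least halves the number of descendants. So the route from the root to any vertex uses at most $1+\log_2(E_l+1)$ of the paths.

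Treat these paths from the root downwards. On a path starting at $x$, cut off consecutive pieces of length $\lceil\lambda_l\rceil$ for as long as possible, and add them to the list with empty $q$-parts. Define $\omega$ along the path as we did on branches. The total length of any $\omega$ is now at most
$$\lambda_l^{1-\gamma/2}+3\lambda_l+\lambda_l\bigl(1+\log_2(E_l+1)\bigr)\leq\lambda_l\log^2\lambda_l.$$
The new $p_i$ are edge-disjoint and lie outside $\Lambda'$, while the new $q_i$ and all older words use only edges of $\Lambda'$. This gives (ii), and also the bound on the number of words.
\end{proof}

\subsection*{The initial splitting}
We need a splitting in which a random word has a good chance of staying in a vertex group for a long time. We use the Magnus--Moldavanskii HNN decomposition of a free group (see \cite[Chapter IV]{LS}), written as an amalgam.

Let $A$ and $B_0$ be the free groups with bases
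$$\{v,b_{-n},\dots,b_{n+1}\}\qquad\text{and}\qquad\{u,b_{-n},\dots,b_{n+1}\}.$$
Identify the two copies of each $b_i$, and identify $vb_iv^{-1}$ with $u^{-1}b_{i+1}u$ for $-n\leq i\leq n$. On each side these elements freely generate a subgroup $C_0$. The amalgam $P=A*_{C_0}B_0$ is free on $u$, $v$ and $b=b_0$. In it we have $b_i=t^ibt^{-i}$, where $t=uv$. Put
$$H=\langle b_{-n},\dots,b_n\rangle,\quad z=b_{n+1},\quad\xi=vz,\quad B=\xi^{-1}B_0\xi,\quad C=\xi^{-1}C_0\xi.$$
Since $\xi\in A$, we also have $P=A*_CB$. The element
$$\tau=z^{-1}(t^{-n-1}b\,t^{n+1})z=\xi^{-1}(u^{-1}b_{-n}u)\xi$$
lies both in $\langle t,b\rangle$ and in $B\setminus C$.

The subgroup $C\leq A$ is represented by the following folded graph $\Theta_A$ with vertices $o_1,o_2,o$. There are loops $b_{-n},\dots,b_{n+1}$ at $o_1$, loops $b_{-n},\dots,b_n$ at $o_2$, a $v$-edge from $o_1$ to $o_2$, and a $z$-edge from $o_2$ to the base vertex $o$. Fix also a basis of $B$ and a folded graph $\Theta_B$ representing $C\leq B$, in which $\tau$ is drawn.

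Let $\pi\colon F_k\to P$ send two of the free generators to $t$ and $b$, and all others to $1$. Then $\pi(S)\subseteq ABA$. Fix words $\hat z,\hat\tau$ in $S$ that map to $z,\tau$.

We will repeatedly replace $P$ by a quotient $A'*_{C'}B'$. Each time, the bases of $A'$ and $B'$ will extend those of $A$ and $B$, and $C'$ will be represented by folded graphs containing $\Theta_A$ and $\Theta_B$. We will also preserve the following property.
\begin{itemize}
\item[$(\dagger)$] In the subgraph of $\Theta_A$ formed by all vertices and the edges labeled $b_{-n},\dots,b_n$, the component of $o$ is a tree.
\end{itemize}
We call such a quotient, with its bases and graphs, a \emph{successor}, and we keep the notation $A,B,C,P,\pi$ for it. At every stage $\tau\notin C$, since its path in $\Theta_B$ is not closed, and $H\cap C=1$ by $(\dagger)$.

The vertices of the tree in $(\dagger)$ correspond to distinct elements of $H$. Let $D\subseteq H$ be the set of those that are incident to a $z$-edge. Initially $D=\{1\}$. Drawing an element of $A$ preserves $(\dagger)$ and adds at most one element to $D$, since only the first edge of the attached path with label outside $H$ can contribute. Drawing an element of $H$ does not change $D$.

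\subsection*{Killing one relator}

\begin{lem}\label{lem:fold}
Let $r\in P$ be conjugate to $s_1\cdots s_{2T}$, where the \emph{syllables} $s_i$ lie alternately in $A$ and $B$, and indices are taken modulo $2T$. Suppose that some $A$-syllables are \emph{marked}, each written as $xzx'$ with $x,x'\in H$, and that:
\begin{enumerate}[(i)]
\item no unmarked syllable lies in $C$;
\item after the unmarked syllables and their inverses have been drawn, the elements $x$ and $(x')^{-1}$ from all marked syllables are pairwise distinct and lie outside $D$;
\item cyclically consecutive marked indices are less than $T/3$ apart.
\end{enumerate}
Then $P/\langle\!\langle r\rangle\!\rangle$ is a successor of $P$, and $|D|$ increases by at most $2T$ in total.
\end{lem}

\begin{proof}
Choose a marked index $i_1$, and let $i_2,i_3$ be marked indices nearest to $i_1+2T/3$ and $i_1+4T/3$. By (iii), they cut the cycle of length $2T$ into three arcs of lengths less than $T$. So there are positive integers $d_1,d_2,d_3$ with
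$$d_1+d_2=i_2-i_1,\qquad d_2+d_3=i_3-i_2,\qquad d_3+d_1=i_1+2T-i_3.$$
They have the same parity, because marked syllables lie in $A$. They are the lengths of the legs of the tripod.

Introduce new generators $c_{a,d}$, for $a\in\{1,2,3\}$ and $1\leq d\leq d_a$, subject to the relations
\begin{align}
c_{a,1}&=s_{i_a},\label{eq:tip}\\
c_{a,d+1}&=s_{i_a-d}\,c_{a,d}\,s_{i_a+d}\qquad(1\leq d<d_a),\label{eq:leg}\\
c_{3,d_3}^{-1}&=s_{i_3+d_3}\,c_{1,d_1}\,s_{i_1+d_1}\,c_{2,d_2}\,s_{i_2+d_2}.\label{eq:center}
\end{align}
Relations \eqref{eq:tip} and \eqref{eq:leg} define $c_{a,d}$ as the product of the $2d-1$ syllables centered at $s_{i_a}$. Relation \eqref{eq:center} then says that $r=1$. So adjoining these generators and relations to $P$ gives $P/\langle\!\langle r\rangle\!\rangle$.

The syllables in any one relation all lie in $A$ or all lie in $B$; call this the type of the relation. Each $c_{a,d}$ occurs exactly once in the relations of each type. Let $A'$ be obtained from $A$ by adjoining all the $c_{a,d}$ and the relations of type $A$. Eliminating the left-hand sides shows that $A'$ is free. A basis consists of the basis of $A$ and the $c_{a,d}$ on the right-hand sides of these relations. Define $B'$ in the same way, and let $C'$ be the free product of $C$ with the free group on all the $c_{a,d}$. Then $P/\langle\!\langle r\rangle\!\rangle$ is the pushout of $A'\leftarrow C'\to B'$. We show that both maps are injective by enlarging the folded graphs.

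In $\Theta_A$, first draw the unmarked $A$-syllables and their inverses. Next draw $x$ and $(x')^{-1}$ for each marked syllable $xzx'$. By (ii), the vertices $o\cdot x$ and $o\cdot(x')^{-1}$ are all distinct, and none is incident to a $z$-edge. For each of the three syllables $s_{i_a}$, add a $z$-edge from $o\cdot x$ to $o\cdot(x')^{-1}$. Draw the other marked syllables and their inverses; their paths end at new vertices. The graph is still folded. For every $A$-syllable $s$ other than the three $s_{i_a}$, the vertices $o\cdot s$ and $o\cdot s^{-1}$ now exist and differ from $o$.

Each relation \eqref{eq:leg} or \eqref{eq:center} of type $A$ has right-hand side $sws'$, where $s,s'$ are syllables and $w$ has the form $c$ or $cs''c'$, with $c,c'$ distinct new basis elements. Add a loop at $o$ for each new basis element in $w$. Add also a new path from $o\cdot s$ to $o\cdot(s')^{-1}$, labeled by the reduced word of $w$. Each new basis element labels exactly two edges: a loop at $o$, and an edge with neither endpoint at $o$. So the resulting graph is folded.

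Apart from drawing, we have attached one loop or path for each $c_{a,d}$. The fundamental group of the new graph is therefore identified with $C'$, and reading labels is the given map $C'\to A'$. This map is injective because the graph is folded. The same construction works for $B'$, where there are no marked syllables and no relations \eqref{eq:tip}.

The loops and paths added for the $c_{a,d}$ begin and end with letters outside $H$, so $(\dagger)$ persists. Only the drawn paths and the three new $z$-edges can enlarge $D$. Each of the $T$ syllables in $A$ thus contributes at most two elements.
\end{proof}

\subsection*{Finding the marked syllables}
We apply Lemma~\ref{lem:fold} to $\pi(\alpha(r_1)),\dots,\pi(\alpha(r_N))$ in turn, making all choices by a fixed rule. Consider a word $r_i=p_iq_i$ of level $l$, and write $\lambda=\lambda_l$ and $E=E_l$. Suppose that all previous steps succeeded, and condition on the labels of all edges outside $p_i$. By Lemma~\ref{lem:relators}(ii), this determines the current splitting and $\alpha(q_i)$, while $\alpha(p_i)$ remains uniform. We show that the step fails with probability at most $1/(\lambda E)$.

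Call a word in $S^n$ \emph{balanced} if its image in the original free group $\langle t,b\rangle$ has exponent sum zero in $t$. That image then lies in $H$. For a symmetric random walk on $\mathbb Z$, the most likely position at an even time is $0$. So the proportion of balanced words is at least $1/(2n+1)$. Put
$$h=\Bigl\lceil\frac{\gamma\log\lambda}{40\log(2n+1)}\Bigr\rceil,$$
and let $W$ be the set of concatenations of $h$ balanced words.

By Kesten's theorem \cite{Kesten}, there is $\theta=\theta(k)<1$ such that a uniform word in $S^m$ has any given image in $\langle t,b\rangle$ with probability at most $\theta^m$. Hence a uniform word in $W$ has any given image in $H$ with probability at most $\beta=(\theta^n(2n+1))^h$. We now fix $n$ so large that
$$\theta^n(2n+1)\leq(2n+1)^{-(40/\gamma)(4+4/\gamma)}.$$
This choice depends only on $k$ and $K$, and it gives $\beta\leq\lambda^{-4}E^{-2}$.

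A \emph{marker} is a word
$$y_0\,\hat\tau\,y_1\,\hat z\,y_2\,\hat\tau\,y_3\qquad\text{with }y_0,\dots,y_3\in W.$$
All markers have the same length, which is $O(\log\lambda)$. Cut $\alpha(p_i)$ into consecutive \emph{slots} of this length, ignoring the remainder. The slots are independent, and each is a marker with probability at least
$$(2k)^{-2|\hat\tau|-|\hat z|}(2n+1)^{-4h}\geq\lambda^{-\gamma/8}.$$
So, except with probability $3\lambda\exp(-\lambda^{\gamma/8})$, every run of $\lceil\lambda^{\gamma/4}\rceil$ slots contains a marker. Assume this. The number $M$ of slots that are markers then satisfies
$$\lambda^{1-3\gamma/8}\leq M\leq3\lambda.$$
The words $g_1,\dots,g_M$ between successive markers in the cyclic word $\alpha(r_i)$ have length at most $2\lambda^{1-\gamma/2}$.

Condition further on the set of slots that are markers, and on all letters outside these slots. The $4M$ words from $W$ inside the markers are then independent and uniform. Denote their images in $H$ by $x_0^a,\dots,x_3^a$, for $a$ modulo $M$. Up to conjugacy, the relator maps to
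$$\prod_{a=1}^M x_0^a\,\tau\,(x_1^a\,z\,x_2^a)\,\tau\,x_3^a\,\pi(g_a).$$
Recall that $\pi(S)\subseteq ABA$. So either $\pi(g_a)\in A$, or $\pi(g_a)=f_a\bar g_af'_a$, where $f_a,f'_a\in A$ and $\bar g_a$ is an alternating product of elements of $B\setminus C$ and $A\setminus C$ that begins and ends in $B\setminus C$ and has at most $|g_a|$ factors in $B$.

We mark the syllables $x_1^azx_2^a$. The unmarked syllables are the copies of $\tau$, the factors of the $\bar g_a$, and at most $2M$ elements of $A$ of the forms
\begin{equation}\label{eq:buffers}
x_3^a\,\pi(g_a)\,x_0^{a+1},\qquad x_3^af_a,\qquad f'_ax_0^{a+1}.
\end{equation}
The number $T$ of $B$-syllables satisfies $2M\leq T\leq|r_i|\leq4\lambda$. Consecutive marked indices are at most $4\lambda^{1-\gamma/2}+4<T/3$ apart. So condition (iii) of Lemma~\ref{lem:fold} holds.

Since $H\cap C=1$, each element in \eqref{eq:buffers} lies in $C$ for at most one value of one of its variables, when the others are fixed. Thus (i) fails with probability at most $2M\beta$.

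Now condition on all $x_0^a$ and $x_3^a$, and draw the unmarked syllables and their inverses. The bound $T\leq4\lambda$ holds at all earlier steps too, and there have been at most $E$ steps including this one. Hence $|D|\leq1+8\lambda E\leq9\lambda E$. The $x_1^a$ and $x_2^a$ are independent of $D$ and of each other, so (ii) fails with probability at most $2M(9\lambda E+2M)\beta$.

Altogether, the step fails with probability at most
$$3\lambda\exp(-\lambda^{\gamma/8})+6\lambda(1+9\lambda E+6\lambda)\lambda^{-4}E^{-2}\leq\frac1{\lambda E},$$
as claimed. By Lemma~\ref{lem:relators}(iii), all steps succeed with probability at least $1-\sum_l\lambda_l^{-1}\geq1-\epsilon$.

\subsection*{Conclusion}
Suppose that all steps succeed, and let $F_k$ act on the Bass--Serre tree of the last splitting. By Lemma~\ref{lem:relators}(i), the labels of closed paths in $\Lambda$ act trivially. Regard $b$ as a generator of $F_k$. The tree has an edge $e$, with endpoints $x_A$ and $x_B$, such that:
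\begin{enumerate}[(1)]
\item each element of $S$ moves $x_A$ by at most $2$;
\item $b$ fixes $x_A$, and no non-zero power of $b$ fixes $e$;
\item $\hat\tau$ fixes $x_B$ but not $e$.
\end{enumerate}
Here (2) holds because $H\cap C=1$. The word $\hat\tau$ does not depend on $\Lambda$.

Exhaust $\Omega$ by finite subgraphs $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$. Consider the event that $F_k$ has an action on a tree satisfying (1)--(3) in which the labels of closed paths in $\Lambda_i$ act trivially. These events decrease with $i$, and each has probability at least $1-\epsilon$. So their intersection has probability at least $1-\epsilon$ as well.

For $\alpha$ in the intersection, take an ultraproduct of the corresponding trees with respect to a non-principal ultrafilter. It is a forest, and by (1) the group $F_k$ preserves the component of the distinguished edge $e$. The action on this component factors through $G_\alpha$ and satisfies (2) and (3).

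The fixed trees of $b$ and $\hat\tau$ are disjoint and are joined by $e$. So $b\hat\tau$ is loxodromic, and its axis passes through $x_A$ along the edges $e$ and $be$. The axis of its conjugate by $b^2$ passes through $x_A$ along $b^2e$ and $b^3e$. These four edges are distinct by (2), so the two axes meet only at $x_A$. The action is therefore non-elementary.\qed

\end{document}
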